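\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Disc}{\mathbb{D}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bvec}[1]{\boldsymbol{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\flow}{sf}

\title[Area bounds for Dirac eigenvalues]{Area bounds for all eigenvalues of Dirac operators describing graphene quantum dots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the massless Dirac operator on a bounded simply connected region $\Omega\subset\R^2$, with the quantum dot boundary condition of angle $\eta$. We prove that its $k$-th eigenvalue on either side of zero satisfies $\lambda^2\geq 2\pi k(1-\abs{\sin\eta})/\abs\Omega$. This extends the gap estimate of Benguria, Fournais, Stockmeyer and Van Den Bosch to the whole spectrum and improves its dependence on $\eta$. The bound follows from a Cwikel--Lieb--Rozenblum inequality, whose best constant we determine for every $k$ and every $\eta$.
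\end{abstract}

\maketitle

\section{Introduction}
Close to each of the two Dirac points of graphene, electrons are modelled by the operator $T=-i\bvec\sigma\cdot\nabla$. A quantum dot is described by restricting $T$ to a bounded region $\Omega$ and encoding the edge in a boundary condition \cite{AkhmerovBeenakker}. For a single valley the local conditions are labelled by an angle $\eta$. The value $\eta=0$ is the infinite mass condition of \cite{BerryMondragon}, and $\eta\to\pm\pi/2$ is the zigzag limit, in which infinitely many levels collapse to zero. It is natural to ask how many levels a dot of given area can have below a given energy.

For the first level, Benguria, Fournais, Stockmeyer and Van Den Bosch \cite{BFSV} proved that, if $\Omega$ is simply connected, then
\begin{equation}\label{eq:old}
\lambda^2\geq\frac{2\pi}{\abs\Omega}B^2,\qquad B^2=\frac{1-\abs{\sin\eta}}{1+\abs{\sin\eta}}.
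\end{equation}
For $\eta=0$ this is a boundary version of B\"ar's inequality on the sphere \cite{Bar}. It holds for every metric on the disc, with equality for a hemisphere \cite{Raulot,Zhang}. Among simply connected planar regions and for $\eta=0$, Ammari and Qiu \cite{AmmariQiu} recently showed that the disc has the smallest gap, as conjectured in \cite{ABLO}. Results on the first level for $\eta\neq0$ can be found in \cite{Duran,DMS}.

Higher eigenvalues have been studied on closed surfaces. Karpukhin, M\'etras and Polterovich \cite{KMP} related their extremal metrics to harmonic maps, and Martynyuk \cite{Martynyuk} proved that $\lambda_{2k}^2\,\mathrm{Area}\geq4\pi k$ for every metric on the sphere. This is the closest earlier result. By reflection across the boundary it gives $\lambda_k^2\abs\Omega\geq2\pi k$ for $\eta=0$. The other boundary conditions cannot be reflected, and comparing them with $\eta=0$, as in \cite[Lemma 2]{BFSV}, costs a factor $B^2$.

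Here we find the optimal bound, over all metrics on the disc, for every $k$ and every $\eta$. In particular, the factor $B^2$ can be replaced by $2B^2/(1+B^2)$. The proof, in Section~\ref{sec:proof}, uses neither \cite{Martynyuk} nor extremal metrics. Section~\ref{sec:appl} contains applications.

The geometric tools we use are known. They are the spinor representation of surfaces \cite{Friedrich,TaimanovSurvey}, the Moutard transformation \cite{YuLiuWang} and its interpretation as an inversion \cite{TaimanovMoutard}, and the M\"obius invariance of the Willmore energy and of the dimension of the Dirac kernel (see \cite{FLPP}). The loss of energy under an inversion centred on the surface is the phenomenon behind the inequality of Li and Yau \cite{LiYau}. What we add is to follow the spectral flow along these transformations, in a form compatible with the boundary condition.

\subsection{Definitions and the main theorems}
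Let $\Omega\subset\R^2=\C$ be a bounded open set with $C^2$-boundary. With the Pauli matrices $\sigma_1,\sigma_2,\sigma_3$, we have
\[
T=-i(\sigma_1\partial_1+\sigma_2\partial_2)=\begin{pmatrix}0&-2i\partial_z\\-2i\partial_{\bar z}&0\end{pmatrix}.
\]
Let $\bvec n$ be the outward unit normal, $\bvec t=(-n_2,n_1)$ the tangent, and $t=t_1+it_2$. For a constant $\eta$ with $\cos\eta\neq0$, the operator $D_\eta$ acts as $T$ on those $u\in H^1(\Omega,\C^2)$ for which
\begin{equation}\label{eq:bc}
u_2=b\,t\,u_1\quad\text{on }\partial\Omega,\qquad b=\frac{1-\sin\eta}{\cos\eta}.
\end{equation}
Equivalently, $A_\eta u=u$ with $A_\eta=\cos\eta\,\bvec\sigma\cdot\bvec t+\sin\eta\,\sigma_3$. This operator is self-adjoint and has compact resolvent \cite{BFSVsa}.

The antiunitary map $u\mapsto(-\bar u_2,\bar u_1)$ transforms $D_\eta$ into $D_{\eta+\pi}$, so we always take $\abs\eta<\pi/2$. The map $u\mapsto(\bar u_2,\bar u_1)$ transforms $D_\eta$ into $-D_{-\eta}$. We write the eigenvalues, with multiplicity, as
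\[
\dots\leq\lambda_{-2}\leq\lambda_{-1}<0<\lambda_1\leq\lambda_2\leq\dots
\]
and define
\[
w_k(\eta)=\begin{cases}
2\pi k(1-\sin\eta)&\text{if }\eta\geq0,\\
2\pi k&\text{if }\eta<0\text{ and $k$ is even},\\
2\pi(k-\sin\eta)&\text{if }\eta<0\text{ and $k$ is odd}.
\end{cases}
\]

\begin{theorem}\label{thm:area}
Assume that the components of $\Omega$ are simply connected. For all $k\geq1$ we have $\lambda_{\pm k}^2\geq w_k(\pm\eta)/\abs\Omega$. In particular,
\[
\lambda_{\pm k}^2\geq\frac{2\pi k}{\abs\Omega}\,(1-\abs{\sin\eta})=\frac{2\pi k}{\abs\Omega}\,\frac{2B^2}{1+B^2}.
\]
\end{theorem}

This is the case of a constant potential in the next theorem. For $0\leq V\in L^2(\Omega)$ put
\[
K(V)=V^{1/2}D_\eta^{-1}V^{1/2}.
\]
We will see that this is a compact self-adjoint operator. Let $N(V)$ be the number of its eigenvalues in $[1,\infty)$. If $V$ is bounded, the map $u\mapsto V^{1/2}u$ shows that
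\begin{equation}\label{eq:BS}
N(V)=\sum_{0<\alpha\leq1}\dim\ker(D_\eta-\alpha V).
\end{equation}
For smooth positive $V$, this is the number of eigenvalues in $(0,1]$ of the Dirac operator of the metric $V^2\abs{dx}^2$, whose area is $\int V^2$.

\begin{theorem}\label{thm:CLR}
Assume that the components of $\Omega$ are simply connected. For all $k\geq1$ and $\abs\eta<\pi/2$,
\[
\inf\Bigl\{\int_\Omega V^2\ :\ 0\leq V\in L^2(\Omega),\ N(V)\geq k\Bigr\}=w_k(\eta).
\]
\end{theorem}

\begin{remark}
For $\eta\geq0$, Theorem~\ref{thm:area} is almost optimal among planar sets, uniformly in $k$. For $k$ disjoint unit discs we have $\lambda_k\leq x$, where $x$ is the first positive root of the Bessel equation $J_1(x)=BJ_0(x)$. Hence $w_k(\eta)$ cannot be increased by more than the factor
\[
\frac{x^2(1+B^2)}{4B^2}=1+\frac{B^4}{12}+O(B^6).
\]
Numerically, this factor is largest at $B=1$, where it is about $1.029$. This leaves less than $1.5\%$ in the eigenvalue. One may expect that $k$ equal discs are exactly optimal for $\eta\geq0$, but we do not prove this. For $k=1$ and $\eta=0$, the result of \cite{AmmariQiu} is stronger than ours.
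\end{remark}

\begin{remark}
Theorem~\ref{thm:CLR} is false without the topological hypothesis. Take $\eta=0$, the annulus $1<r<e^\pi$, and $V=1/(\sqrt2\,r)$. For $l=0$ and $l=-1$, the spinor $r^{-1/2}(\phi e^{il\varphi},i\chi e^{i(l+1)\varphi})$ with
\[
\phi+\chi=\sin(\tfrac12\log r),\qquad \phi-\chi=\frac{\cos(\frac12\log r)}{\sqrt2+2l+1}
\]
belongs to $\ker(D_0-V)$. Thus $N(V)\geq2$, while $\int V^2=\pi^2<4\pi$.
\end{remark}

\subsection{Notation}
We write $\Disc$ for the unit disc, and $\norm\cdot$ for the $L^2$-norm and the operator norm. The positive eigenvalues of $K(V)$ are $\mu_1(V)\geq\mu_2(V)\geq\dots$, completed by zeros if necessary. We set $V^+=\max(V,0)$. A star denotes the conjugate transpose. Vectors $F\in\R^3$ correspond to traceless Hermitian matrices $\bvec\sigma\cdot F=\sum_jF_j\sigma_j$, and $(\bvec\sigma\cdot F)^2=\abs F^2$. We call $F$ horizontal if $F_3=0$.

\section{Proof of the theorems}\label{sec:proof}
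We first describe the idea. An element of $\ker(D_\eta-V)$ defines a surface in $\R^3$ with Willmore energy $\int V^2$. Its boundary lies in the horizontal plane, which it meets at a constant angle. Inverting the surface about a point of this plane gives a new potential. As the centre of inversion moves in from infinity, the energy and the dimension of the kernel stay fixed, so no eigenvalue crosses zero. When the centre reaches the surface, spherical caps or spheres split off. A cap which carries an eigenvalue has energy $2\pi(1-\sin\eta)$, and a sphere carries at most two eigenvalues and has energy $4\pi$. We then repeat the construction with what is left. This accounts for the constants, because
\begin{equation}\label{eq:w}
w_k(\eta)=\min\bigl\{2\pi(1-\sin\eta)\,p+4\pi q\ :\ p,q\in\mathbb N_0,\ p+2q\geq k\bigr\}.
\end{equation}
We fix $\eta$, write $w_k=w_k(\eta)$, and set $w_0=0$. By \eqref{eq:w}, the sequence $w_k$ is nondecreasing and subadditive.

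\subsection{Reduction to the disc}
Let $D$ be the operator $D_\eta$ on $\Disc$, where $t=iz$. Consider the integral kernel
\begin{equation}\label{eq:G}
G(z,\zeta)=\frac1{2\pi}\begin{pmatrix}b^{-1}(1-z\bar\zeta)^{-1}&i(z-\zeta)^{-1}\\ i(\bar z-\bar\zeta)^{-1}&-b(1-\bar z\zeta)^{-1}\end{pmatrix}.
\end{equation}
For $\psi\in C_c^\infty(\Disc,\C^2)$, the function $G\psi$ is smooth on $\overline\Disc$, satisfies \eqref{eq:bc}, and solves $TG\psi=\psi$. Hence $D$ is invertible and $D^{-1}=G$. Since $\abs{G(z,\zeta)}\leq C/\abs{z-\zeta}$, the Hardy--Littlewood--Sobolev inequality shows that $G$ maps $L^{4/3}$ to $L^4$. For $V,W\geq0$ we obtain
\begin{align}
\norm{V^{1/2}GW^{1/2}}&\leq C\norm V^{1/2}\norm W^{1/2},\label{eq:HLS}\\
\norm{K(V)-K(W)}&\leq C\bigl(\norm V^{1/2}+\norm W^{1/2}\bigr)\norm{V-W}^{1/2}.\label{eq:cont}
\end{align}
Approximating $V$ by bounded functions, we see that $K(V)$ is compact. Each $\mu_k$ is uniformly continuous on bounded sets in $L^2$. It is also monotone: if $V\leq W$, then $K(V)=aK(W)a$ for a function $0\leq a\leq1$, and the min-max principle applies.

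Now let $f:\Disc\to\Omega$ be a conformal map onto a simply connected $C^2$-domain. By the Kellogg--Warschawski theorem \cite[Section 3.3]{Pommerenke}, $f'$ does not vanish on $\overline\Disc$ and is H\"older continuous with every exponent below one. Cauchy's estimates then give $f''\in L^4$. If $h^2=f'$, it follows that
\[
Su=(h\,u_1\circ f,\ \bar h\,u_2\circ f)
\]
defines an isomorphism of the $H^1$-spaces. It preserves \eqref{eq:bc} and satisfies $TS=\abs{f'}ST$, and $\abs{f'}^{1/2}S$ is unitary. Therefore $K(V)$ on $\Omega$ is unitarily equivalent to $K(\abs{f'}\,V\circ f)$ on $\Disc$. The two potentials have the same $L^2$-norm. Since $N$ is additive over components and $w_k$ is subadditive, it suffices to prove Theorem~\ref{thm:CLR} on $\Disc$.

We also need to count eigenvalues for potentials which change sign. For bounded real $V$, let $\flow(V)$ be the spectral flow of $D-\alpha V$, $0\leq\alpha\leq1$. By this we mean the net number of eigenvalues passing from $(0,\infty)$ into $(-\infty,0]$. Spectral flow is additive under concatenation and invariant under homotopies with fixed endpoints \cite{BLP}. Thus $\flow(W)-\flow(V)$ can be computed along any $L^\infty$-continuous path from $V$ to $W$. In particular, $\flow$ is constant along a path on which the dimension of the kernel is constant.

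Along a segment of potentials the eigenvalues form analytic branches \cite[Chapter VII]{Kato}, and these are nonincreasing if the potential is nondecreasing. Hence $\flow$ is monotone in $V$. If $V\geq0$, each branch of $D-\alpha V$ vanishes at most once, because $D$ is invertible. With \eqref{eq:BS}, this gives
\begin{equation}\label{eq:flow}
\flow(V)\leq N(V^+),\qquad\text{with equality if }V\geq0.
\end{equation}

\subsection{Concentrating potentials}
For $y\in\R^2$ and $\delta>0$ let
\[
\beta_{y,\delta}(x)=\frac{2\delta}{\delta^2+\abs{x-y}^2}.
\]
This is the conformal factor of the unit sphere in a stereographic chart. A \emph{bubble} at $x_*\in\overline\Disc$ is a family of such functions, restricted to $\Disc$, with $y\to x_*$ and $\delta\to0$. If $x_*\in\Disc$, we call it an \emph{interior bubble}. If $x_*\in\partial\Disc$, we require that $(\abs y-1)/\delta\to\tan\theta$ for some $\abs\theta<\pi/2$, and call it a \emph{boundary bubble of angle $\theta$}.

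A bubble $\beta$ tends to zero in $L^1(\Disc)$, weakly in $L^2(\Disc)$, and uniformly away from $x_*$. In the variable $(x-y)/\delta$, the disc converges to the plane or to a rotation of the half-plane $\{\xi_1<-\tan\theta\}$. Therefore
\begin{equation}\label{eq:energy}
\norm\beta^2\to\begin{cases}4\pi&\text{for an interior bubble},\\2\pi(1-\sin\theta)&\text{for a boundary bubble of angle }\theta.\end{cases}
\end{equation}

\begin{lemma}\label{lem:bubbles}
Let $0\leq W\in L^2(\Disc)$. Let $\beta_1,\dots,\beta_{p+q}$ be bubbles at distinct points, of which $p$ are boundary bubbles of angle $\eta$ and $q$ are interior. Then
\[
\liminf\mu_k\Bigl(W+\sum_j\beta_j\Bigr)\geq1\quad\text{if and only if}\quad k\leq N(W)+p+2q.
\]
\end{lemma}

\begin{proof}
We first show that the terms decouple. Put $\beta_0=W$ and $V=\sum_{j\geq0}\beta_j$. We may assume $p+q\geq1$, so that $V>0$. The map $J\psi=((\beta_j/V)^{1/2}\psi)_j$ is an isometry, and $JK(V)J^*$ is the block matrix with entries $\beta_j^{1/2}G\beta_l^{1/2}$.

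Let $j\neq l$ and $l\geq1$. Cut $\beta_l$ off outside a ball of radius $r$ about its concentration point, and remove from $\beta_j$ the concentric ball of radius $2r$. By \eqref{eq:HLS}, the upper limit of the error in the $(j,l)$ entry is arbitrarily small if $r$ is small. What remains has Hilbert--Schmidt norm at most $Cr^{-1}(\int\beta_j\int\beta_l)^{1/2}$, which tends to zero. Thus the off-diagonal blocks tend to zero in norm. It remains to show that each $K(\beta_j)$, $j\geq1$, has two (interior case) or one (boundary case) eigenvalues tending to $1$, and that its other eigenvalues stay below a constant smaller than $1$.

For an interior bubble, \eqref{eq:cont} allows us to cut $\beta$ off outside a fixed ball compactly contained in $\Disc$. On that ball the diagonal entries of \eqref{eq:G} are bounded, so they contribute $O(\int\beta)=o(1)$. The other entries form the kernel of $T^{-1}$ on $\R^2$. After removing the cut-off and rescaling, we find that the eigenvalues converge to those of $\beta_{0,1}^{1/2}T^{-1}\beta_{0,1}^{1/2}$ on $\R^2$. This is the inverse of the Dirac operator of the unit sphere, written in a stereographic chart. Its positive eigenvalues are $1/j$, $j\geq1$, with multiplicity $2j$ \cite[Section 2.1]{Ginoux}.

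For a boundary bubble, $(\Disc,\beta^2\abs{dx}^2)$ is a spherical cap. An automorphism of $\Disc$ therefore transforms $\beta$ into
\[
U_R(z)=\frac{2R}{1+R^2\abs z^2},\qquad\text{where}\quad\frac{4\pi R^2}{1+R^2}=\norm\beta^2.
\]
By \eqref{eq:energy}, $R\to b$. So we must check that $\mu_1(U_b)=1>\mu_2(U_b)$.

Let $0<\alpha\leq1$. For $u=(\phi(r)e^{il\varphi},i\chi(r)e^{i(l+1)\varphi})$, $l\in\mathbb Z$, the equation $Du=\alpha U_bu$ reads
\[
\phi'-\frac lr\phi=-\alpha U_b\chi,\qquad\chi'+\frac{l+1}r\chi=\alpha U_b\phi,\qquad\chi(1)=b\phi(1).
\]
Take the solution which is regular at the origin. Set $Q=\chi/\phi$ if $l\geq0$, and $Q=-\phi/\chi$ if $l<0$. In both cases $Q(0)=0$ and
\[
Q(r)=\alpha\int_0^r(s/r)^{\abs{2l+1}}\,U_b(s)\bigl(1+Q(s)^2\bigr)\,ds.
\]
If $\alpha=\abs{2l+1}=1$, the solution is $Q=br$. In all other cases, comparison gives $0<Q<br$ on $(0,1]$. The boundary condition requires $Q(1)=b$ if $l\geq0$ and $Q(1)=-1/b$ if $l<0$. It thus holds only for $\alpha=1$ and $l=0$.
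\end{proof}

\subsection{The Moutard transformation}
Let $V\in C^\infty(\overline\Disc)$ be real. Since \eqref{eq:bc} is an elliptic boundary condition, the elements of $\ker(D-V)$ are smooth on $\overline\Disc$ \cite{BarBallmann}. We use the matrix-valued one-form
\[
\epsilon=\sigma_1\,dx_2-\sigma_2\,dx_1.
\]
If $Tu=Vu$ and $Tv=Vv$, then $\sum_j\partial_j(u^*\sigma_jv)=0$, which means that $u^*\epsilon v$ is closed. If $u$ and $v$ also satisfy \eqref{eq:bc}, this form vanishes along $\partial\Disc$, since $\epsilon(\bvec t)=\bvec\sigma\cdot\bvec n$ anticommutes with $A_\eta$.

Given $0\neq u\in\ker(D-V)$, define
\[
\Phi=\begin{pmatrix}u_1&-\bar u_2\\u_2&\bar u_1\end{pmatrix},\qquad\rho=\abs u^2.
\]
Then $T\Phi=V\Phi$ and $\Phi^*\Phi=\rho$. The form $\Phi^*\epsilon\Phi$ is closed, traceless and Hermitian, and its upper left entry vanishes along $\partial\Disc$. Hence there is a smooth map $F:\overline\Disc\to\R^3$ with
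\begin{equation}\label{eq:F}
\bvec\sigma\cdot dF=\Phi^*\epsilon\Phi,\qquad F_3=0\ \text{ on }\partial\Disc.
\end{equation}
It is unique up to horizontal translations. This is where simple connectedness is essential.

Where $\rho>0$, define a unit vector $\nu$ by $\rho\,\bvec\sigma\cdot\nu=\Phi^*\sigma_3\Phi$. The product $\rho\nu$ is smooth everywhere. Conjugation by $\rho^{-1/2}\Phi\in SU(2)$ is a rotation. So $(\partial_1F,\partial_2F,\rho\nu)$ is a positively oriented orthogonal frame whose vectors have length $\rho$. From $\sigma_1\partial_2-\sigma_2\partial_1=-\sigma_3T$ we get
\begin{equation}\label{eq:mean}
\Delta F=-2V\rho\nu.
\end{equation}
Taking upper left entries and using \eqref{eq:bc}, we find on $\partial\Disc$
\begin{equation}\label{eq:angle}
\rho\nu_3=u^*\sigma_3u=\rho\sin\eta,\qquad\partial_{\bvec n}F_3=-u^*(\bvec\sigma\cdot\bvec t)u=-\rho\cos\eta.
\end{equation}

\begin{lemma}\label{lem:moutard}
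Suppose that $F$ satisfies \eqref{eq:F} and has no zero in $\overline\Disc$. Let
\[
\widehat V=V-\frac{2\rho\,\nu\cdot F}{\abs F^2}.
\]
Then $\dim\ker(D-\widehat V)=\dim\ker(D-V)$. If the plane curve $F|_{\partial\Disc}$ has winding number zero about the origin, then also $\norm{\widehat V}=\norm V$.
\end{lemma}

\begin{proof}
Put $X=\bvec\sigma\cdot F$ and $M=\Phi X^{-1}\Phi^*$. The matrix $M$ is traceless and Hermitian, and $\widehat V=V-\tr(\sigma_3M)$. Let $d=\dim\ker(D-V)$. Consider the pairs $(v,g)$ of $\C^2$-valued functions such that
\[
v\in\ker(D-V),\qquad dg=\Phi^*\epsilon v,\qquad g_1=0\ \text{ on }\partial\Disc.
\]
The form $\Phi^*\epsilon v$ is closed and its first component vanishes along $\partial\Disc$. So every $v$ admits such a $g$, which is unique up to a constant in $g_2$. The pairs thus form a space of dimension $d+1$.

Set $\widehat v=v-\Phi X^{-1}g$. Then
\begin{equation}\label{eq:dg}
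d(X^{-1}g)=X^{-1}\Phi^*\epsilon\,\widehat v,
\end{equation}
and therefore
\[
T\widehat v=V\widehat v+i(\sigma_2M\sigma_1-\sigma_1M\sigma_2)\widehat v=\widehat V\widehat v.
\]
Here we used $\sigma_2M\sigma_1-\sigma_1M\sigma_2=i\tr(\sigma_3M)$, which can be checked on the three Pauli matrices. On $\partial\Disc$, the matrix $X^{-1}$ is off-diagonal and $g_1=0$. Hence $\Phi X^{-1}g$ is a scalar multiple of $u$ there, and $\widehat v$ satisfies \eqref{eq:bc}.

If $\widehat v=0$, then \eqref{eq:dg} gives $(v,g)=(\Phi c,Xc)$ for a constant $c\in\C^2$, and the condition on $g_1$ forces $c_2=0$. So the map $(v,g)\mapsto\widehat v$ has a one-dimensional kernel, and $\dim\ker(D-\widehat V)\geq d$.

For the opposite inequality, put
\[
\widehat\Phi=\Phi X^{-1}\sigma_1,\qquad\widehat X=-\sigma_1X^{-1}\sigma_1.
\]
Since $X^{-1}\sigma_1$ is a real multiple of an element of $SU(2)$, the matrix $\widehat\Phi$ has the same algebraic form as $\Phi$. Its first column lies in $\ker(D-\widehat V)$, as we see by taking $v=0$ and $g=(0,-1)$. Moreover $d\widehat X=\widehat\Phi^*\epsilon\widehat\Phi$, and $\widehat X$ is off-diagonal on $\partial\Disc$. The construction thus applies to $(\widehat V,\widehat\Phi,\widehat X)$. As $\widehat\Phi\widehat X^{-1}\widehat\Phi^*=-M$, it leads back to $V$, and the dimensions agree.

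Finally, \eqref{eq:mean} and the identity $\sum_j(F\cdot\partial_jF)^2=\rho^2\abs F^2-(\rho\nu\cdot F)^2$ give
\[
\Delta\log\abs F^2=-\frac{4V\rho\,\nu\cdot F}{\abs F^2}+\frac{4(\rho\nu\cdot F)^2}{\abs F^4}=\widehat V^2-V^2.
\]
On the boundary, $F$ and $\partial_{\bvec t}F$ are horizontal, and $\partial_{\bvec n}F=\partial_{\bvec t}F\times\nu$ where $\rho>0$. By \eqref{eq:angle},
\[
\int_\Disc(\widehat V^2-V^2)=2\int_{\partial\Disc}\frac{F\cdot\partial_{\bvec n}F}{\abs F^2}=2\sin\eta\int_{\partial\Disc}\frac{F_1\,dF_2-F_2\,dF_1}{F_1^2+F_2^2}.
\]
The last integral is $2\pi$ times the winding number.
\end{proof}

We now let the centre of inversion approach the surface. Put
\[
\gamma=2\pi(1-\abs{\sin\eta})>0.
\]

\begin{lemma}\label{lem:step}
Let $0\leq V\in C^\infty(\overline\Disc)$ with $\ker(D-V)\neq\{0\}$. Then there are a bounded function $W\geq0$ and integers $p,q\geq0$ such that
\begin{gather*}
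N(V)\leq N(W)+p+2q,\\
\norm V^2-\norm W^2\geq\max\bigl\{\gamma,\ 2\pi(1-\sin\eta)\,p+4\pi q\bigr\}.
\end{gather*}
\end{lemma}

\begin{proof}
Fix $0\neq u\in\ker(D-V)$ and a solution $F$ of \eqref{eq:F}.

\emph{Step 1: a path of potentials.} The map $F$ is not constant on $\partial\Disc$. Otherwise $\rho=\abs{\partial_{\bvec t}F}=0$ there, so that $u\in H^1_0$. For $\psi\in H^1_0$ and $a>0$, an integration by parts gives Carleman's inequality
\[
\norm{2e^{a\abs z^2}\partial_{\bar z}\psi}^2\geq8a\norm{e^{a\abs z^2}\psi}^2.
\]
Applied to $u_1$ and $\bar u_2$, it would yield $8a\leq\sup V^2$ for all $a$, which is impossible.

Choose horizontal orthonormal vectors $e,e'$ such that $e'\cdot F$ is not constant on $\partial\Disc$. By Sard's theorem, one of the values which $e'\cdot F$ takes on $\partial\Disc$ is regular both for its restriction to $\Disc$ and for its restriction to $\partial\Disc$. We translate $F$ along $e'$ so that this value is zero. Then the line $\R e$ meets $F(\overline\Disc)$. After a further translation along $e$,
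\[
0\in F(\overline\Disc),\qquad se\notin F(\overline\Disc)\quad\text{for all }s>0.
\]
At a zero of $F$ we have $dF\neq0$, hence $\rho>0$, and $F$ is an immersion nearby. So $Z=F^{-1}(0)$ is finite and nonempty. Define
\[
V_s=V-\frac{2\rho\,\nu\cdot(F-se)}{\abs{F-se}^2},\qquad s\geq0,
\]
where $V_0$ is defined outside $Z$.

For $s>0$, the winding number of $F|_{\partial\Disc}$ about $se$ is zero, so both parts of Lemma~\ref{lem:moutard} apply to $F-se$. The path $s\mapsto V_s$ is $L^\infty$-continuous on $(0,\infty]$, with $V_\infty=V$. Since the dimension of the kernel is constant along it, \eqref{eq:flow} gives
\begin{equation}\label{eq:invariants}
\norm{V_s}=\norm V,\qquad N(V)=\flow(V_s)\leq N(V_s^+)\qquad(s>0).
\end{equation}

\emph{Step 2: the limit $s\to0$.} Fix $x_j\in Z$ and let $\rho_j=\rho(x_j)$. If $x_j\in\partial\Disc$, extend $F$ smoothly to a neighbourhood of $x_j$, and extend $\nu$ as its unit normal. By the inverse function theorem,
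\begin{equation}\label{eq:foot}
se=F(y)+\tau\nu(y)
\end{equation}
for small $s$, with smooth functions $y=y(s)$ and $\tau=\tau(s)$ such that $y(0)=x_j$ and $\tau(0)=0$. Put $\delta=\abs\tau/\rho_j$. We claim that $\tau$ has a constant sign $\varepsilon_j=\pm1$ for small $s>0$, and that $\beta_j=\beta_{y,\delta}$ is an interior bubble or a boundary bubble of angle $\varepsilon_j\eta$.

If $x_j\in\Disc$, this follows from $se\notin F(\overline\Disc)$. If $x_j\in\partial\Disc$, we differentiate \eqref{eq:foot} at $s=0$ and obtain, at the point $x_j$,
\[
\tau'(0)=e\cdot\nu,\qquad\bvec n\cdot y'(0)=\rho_j^{-2}\,e\cdot\partial_{\bvec n}F.
\]
By \eqref{eq:angle}, the vertical unit vector equals $\sin\eta\,\nu-\rho_j^{-1}\cos\eta\,\partial_{\bvec n}F$. It is orthogonal to $e$, so
\[
e\cdot\partial_{\bvec n}F=\rho_j\tan\eta\;e\cdot\nu.
\]
If $e\cdot\nu$ vanished, $e$ would be parallel to $\partial_{\bvec t}F$. This contradicts $e'\cdot\partial_{\bvec t}F\neq0$. Thus $\tau'(0)\neq0$ and $(\abs y-1)/\delta\to\sgn(\tau'(0))\tan\eta$, which proves the claim.

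Let $x\in\overline\Disc$ lie in a small fixed neighbourhood of $x_j$, and let $r=\abs{x-y}$. The scalar products of $F(x)-F(y)$ with $\nu(x)$ and with $\nu(y)$ are $O(r^2)$, and $\nu(x)\cdot\nu(y)=1+O(r^2)$. Since $F$ is conformal at $x$, we also have $\abs{F(x)-F(y)}=\rho(x)r(1+O(r))$, where $\rho(x)=\rho_j(1+O(r+s))$. With \eqref{eq:foot} we obtain
\begin{align*}
\nu(x)\cdot(F(x)-se)&=-\tau+O(r^2),\\
\abs{F(x)-se}^2&=(\rho_j^2r^2+\tau^2)\bigl(1+O(r+s)\bigr),
\end{align*}
uniformly for small $s\geq0$. Taking $s=0$ shows that $V_0$ is bounded. For $s>0$, using $r\beta_j\leq1$, we get
\[
V_s=\varepsilon_j\beta_j\,(1+O(s))+O(1)\qquad\text{near }x_j.
\]
Away from $Z$, $V_s\to V_0$ uniformly. Consequently
\begin{equation}\label{eq:split}
V_s=V_0+\sum_j\varepsilon_j\beta_j+R_s,
\end{equation}
where $\abs{R_s}\leq C+Cs\sum_j\beta_j$ and $R_s\to0$ pointwise outside $Z$. Since $\norm{\beta_j}^2\leq4\pi$, dominated convergence gives $\norm{R_s}\to0$.

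\emph{Step 3: counting.} Let $W=V_0^+$. Among the points $x_j$ with $\varepsilon_j=1$, let $p$ lie on the boundary and $q$ in the interior. The terms in \eqref{eq:split} are asymptotically orthogonal, so \eqref{eq:invariants} yields
\[
\norm V^2=\norm{V_0}^2+\sum_j\lim_{s\to0}\norm{\beta_j}^2.
\]
The sum is nonempty, and by \eqref{eq:energy} each of its terms is at least $\gamma$. The terms with $\varepsilon_j=1$ add up to $2\pi(1-\sin\eta)p+4\pi q$. This proves the second assertion.

Let $k=N(V)$. By \eqref{eq:invariants}, $\mu_k(V_s^+)\geq1$, and by \eqref{eq:split},
\[
V_s^+\leq W+\sum_{\varepsilon_j=1}\beta_j+\abs{R_s}.
\]
Monotonicity and \eqref{eq:cont} give $\liminf\mu_k(W+\sum_{\varepsilon_j=1}\beta_j)\geq1$. The first assertion now follows from Lemma~\ref{lem:bubbles}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CLR}]
Call $0\leq V\in L^2(\Disc)$ a counterexample if $\norm V^2<w_{N(V)}$. Suppose that counterexamples exist, and let $I$ be the infimum of $\norm V^2$ over them. Choose one with $\norm V^2<I+\gamma$, and let $k=N(V)$. Then $k\geq1$ and $\mu_k(V)\geq1$. We approximate $V$ in $L^2$ by a smooth nonnegative $V'$, and replace it by $V'/\mu_k(V')$. By \eqref{eq:cont}, we may thus assume that $V$ is smooth, that $\mu_k(V)=1$, and that
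\[
\norm V^2<\min\{w_k,\ I+\gamma\}.
\]
Take $W,p,q$ from Lemma~\ref{lem:step}. Since $\norm W^2<I$, the function $W$ is not a counterexample. By \eqref{eq:w},
\[
\norm V^2\geq w_{N(W)}+2\pi(1-\sin\eta)\,p+4\pi q\geq w_{N(W)+p+2q}\geq w_k.
\]
This contradiction proves the lower bound.

To see that it is optimal, take $p,q$ attaining the minimum in \eqref{eq:w}. Let $V$ be a sum of $p$ boundary bubbles of angle $\eta$ and $q$ interior bubbles, all at distinct points. Then $\norm V^2\to w_k$, and $\liminf\mu_k(V)\geq1$ by Lemma~\ref{lem:bubbles}. The potentials $V/\mu_k(V)$ therefore form a minimizing family.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
The constant potential $V=\lambda_k$ has $N(V)\geq k$, so $\lambda_k^2\abs\Omega\geq w_k(\eta)$. The number $-\lambda_{-k}$ is the $k$-th positive eigenvalue of $D_{-\eta}$.
\end{proof}

\section{Applications to the description of graphene}\label{sec:appl}
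In this section $\Omega$ is as in Theorem~\ref{thm:area}.

\medskip\noindent\textbf{Two valleys.}
Consider $H=T\oplus T$ with the boundary condition $A\psi=\psi$, where $A=(\bvec a\cdot\bvec\tau)\otimes A_\eta$ \cite{AkhmerovBeenakker}. Here $\bvec a\in\R^3$ is a constant unit vector, and $\bvec\tau$ denotes the Pauli matrices acting on the valley index. The infinite mass and armchair conditions belong to this family, with $\eta=0$. A constant rotation of the valley index transforms $H$ into $D_\eta\oplus D_{\eta+\pi}$. So $H$ has the spectrum of $D_\eta$, with doubled multiplicities. By Theorem~\ref{thm:area}, each of the intervals $[-E,0]$ and $[0,E]$ contains at most
\[
\frac{E^2\abs\Omega}{\pi(1-\abs{\sin\eta})}
\]
eigenvalues of $H$.

\medskip\noindent\textbf{Non-uniform edges.}
Let $\eta:\partial\Omega\to(-\pi/2,\pi/2)$ be a $C^1$-function. Then $D_\eta$ is still self-adjoint \cite{BFSVsa}. We claim that $\lambda_k^2\abs\Omega\geq w_k(\eta_0)$, where $\eta_0=\max\eta$. The corresponding parameters in \eqref{eq:bc} satisfy $b\geq b_0>0$.

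If $h\in H^1$ and $Th=0$, then $\partial_z(\bar h_1h_2)=0$, so $\int_{\partial\Omega}\bar h_1h_2\bar t=0$. For $h\in\ker D_\eta$ this forces $h=0$ on $\partial\Omega$, and hence in $\Omega$. Thus $D_\eta$ is invertible. Now let $u=D_\eta^{-1}\psi$, $v=D_{\eta_0}^{-1}\psi$ and $h=v-u$. The same identity reads $\int_{\partial\Omega}(b-b_0)\bar h_1u_1=b_0\int_{\partial\Omega}\abs{h_1}^2$. By Green's formula,
\[
\langle\psi,(D_{\eta_0}^{-1}-D_\eta^{-1})\psi\rangle=\int_{\partial\Omega}(b-b_0)\bar u_1v_1=\int_{\partial\Omega}\bigl((b-b_0)\abs{u_1}^2+b_0\abs{h_1}^2\bigr)\geq0.
\]
The claim follows from the min-max principle and Theorem~\ref{thm:area}.

\medskip\noindent\textbf{A mass term.}
A bulk mass whose sign is opposite to that of the infinite mass wall produces edge states. For $E\geq m\geq0$, we claim that the number $k$ of eigenvalues of $D_0-m\sigma_3$ in $(0,E]$ satisfies
\begin{equation}\label{eq:mass}
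k\leq\frac{E(E+m)\abs\Omega}{2\pi}.
\end{equation}
It suffices to treat $E>m$. Let $P=E+m\sigma_3$, which is a positive matrix. We compute the spectral flow from $D_0$ to $D_0-P$ in two ways.

First we pass through $D_0-m\sigma_3$. Along the first segment the spectrum is symmetric, because $u\mapsto(\bar u_2,\bar u_1)$ anticommutes with each operator on it. The flow there is therefore $\frac12\dim\ker(D_0-m\sigma_3)\geq0$. Along the second segment it is $k$. On the other hand, the flow along the direct segment is $\sum_{0<\alpha\leq1}\dim\ker(D_0-\alpha P)$.

Choose $\eta$ with $\sin\eta=m/E$, so that $b^2=(E-m)/(E+m)$. The map $u\mapsto(u_1,bu_2)$ identifies $\ker(D_0-\alpha P)$ with $\ker(D_\eta-\alpha\sqrt{E^2-m^2})$. Theorem~\ref{thm:area} now gives $(E^2-m^2)\abs\Omega\geq2\pi k(1-m/E)$, which is \eqref{eq:mass}. For $E=m>0$, equality holds for disjoint discs of radius $1/m$, since $(1,imz)$ is an eigenspinor on such a disc centred at the origin.

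\end{document}
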